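\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\sR}{{\mathsf R}}
\newcommand{\sV}{{\mathsf V}}
\newcommand{\sD}{{\mathsf D}}
\newcommand{\eps}{\varepsilon}

\title[The Killip--Simon theorem with a polynomial weight]
{The Killip--Simon theorem with an arbitrary polynomial weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper belongs to the line of work on sum rules that goes back to Killip and Simon \cite{KS}. Nazarov, Peherstorfer, Volberg and Yuditskii \cite{NPVY} proved that the Killip--Simon functional with a polynomial weight is finite precisely when a certain series of traces converges. We determine when this happens. For every polynomial weight that is nonnegative on $[-2,2]$, the answer is a finite list of explicit $l^p$ conditions on the recurrence coefficients. The same proof gives the higher order Szeg\H o theorem on the unit circle for any number of zeros of any orders.
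\end{abstract}

\maketitle

\section{Introduction}

\subsection{Jacobi matrices and their tails}
We consider a bounded Jacobi matrix on $l^2(\ZZ_+)$,
$$
Je_n=p_ne_{n-1}+q_ne_n+p_{n+1}e_{n+1},\qquad p_n>0,\quad q_n\in\RR,\quad e_{-1}=0 .
$$
Its spectral measure at $e_0$ is $\sigma$, and $\sigma'$ is the density of the absolutely continuous part. With $S_+e_n=e_{n+1}$, put $J_0=S_++S_+^*$ and $J^{(n)}=(S_+^*)^nJS_+^n$. The matrix $J(N)$ is obtained by setting $p_k=1$, $q_k=0$ for $k\ge N$.

Let $z=\zeta+1/\zeta$ with $|\zeta|<1$, and let $[\zeta^k]$ denote a Laurent coefficient at $\zeta=0$. The functions
$$
m_n=\langle (z-J^{(n)})^{-1}e_0,e_0\rangle,\qquad M_n=p_n^2m_n
$$
satisfy
\begin{equation}\label{ric}
M_n=\frac{p_n^2}{z-q_n-M_{n+1}},\qquad n\ge1 .
\end{equation}
For $J_0$ they are equal to $\zeta$.

\subsection{The functional via spectral data}
Let $A\not\equiv0$ be a polynomial that is nonnegative on $[-2,2]$. Denote its distinct zeros on $[-2,2]$ by $\xi_j$ and their multiplicities by $\mu_j$. Put $d=\sum\mu_j$, and let $\mu_\pm\ge0$ be the order of $A$ at $\pm2$.

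\begin{definition}
Suppose that $J$ has essential spectrum $[-2,2]$ and eigenvalues $x_k$ outside this interval. Set
$$
\Lambda_A(J)=\sum_kF_A(x_k)+\frac1{2\pi}\int_{-2}^2\log\Big(\frac{\sqrt{4-x^2}}{2\pi\sigma'(x)}\Big)A(x)\sqrt{4-x^2}\,dx,
$$
where $F_A(x)\ge 0$ is the integral of $|A(y)|\sqrt{y^2-4}$ over the interval between $x$ and the nearer of the points $\pm2$.
\end{definition}

When $A\ge0$ on all of $\RR$, this is the functional of \cite{NPVY}. It is finite if and only if
\begin{gather}
\sum_{x_k>2}(x_k-2)^{\mu_++3/2}+\sum_{x_k<-2}(|x_k|-2)^{\mu_-+3/2}<\infty,\label{EV}\\
\int_{-2}^2A(x)\sqrt{4-x^2}\,\log\sigma'(x)\,dx>-\infty.\label{SZ}
\end{gather}

\subsection{The conditions via coefficient sequences}
Put
$$
Q_j(\zeta)=(1-\xi_j\zeta+\zeta^2)^{\mu_j/2},\qquad Q=\prod_jQ_j .
$$
These are polynomials: $\mu_j$ is even if $|\xi_j|<2$, and $Q_j=(1\mp\zeta)^{\mu_j}$ if $\xi_j=\pm2$. We have $\deg Q=d$, and $|Q(\zeta)|^2$ is comparable to $A(z)$ on the unit circle $\TT$.

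Let $U_k$ be the Chebyshev polynomial of the second kind of degree $k-1$ for $[-2,2]$. Then
$$
u_n:=M_n-\zeta=\sum_{k\ge1}u_{n,k}\zeta^k,\qquad
u_{n,k}=p_n^2\langle U_k(J^{(n)})e_0,e_0\rangle-\delta_{k,1}.
$$
For example, $u_{n,1}=p_n^2-1$, $u_{n,2}=p_n^2q_n$ and $u_{n,3}=p_n^2(q_n^2+p_{n+1}^2-1)$.

\begin{definition}
For a polynomial $R$ of degree at most $d$, set
$$
\cD_R(n)=\big([\zeta^{d+1}]Ru_n,\ [\zeta^{d+2}]Ru_n\big),\qquad n\ge1.
$$
\end{definition}

Both entries are polynomials in the first $d+2$ terms of the list $p_n^2,q_n,p_{n+1}^2,q_{n+1},\dots$

\subsection{Results}
\begin{theorem}\label{main}
Let $A\not\equiv0$ be a polynomial that is nonnegative on $[-2,2]$. A Jacobi matrix $J$ has essential spectrum $[-2,2]$ and satisfies $\Lambda_A(J)<\infty$ if and only if $p_n\to1$, $q_n\to0$, and
\begin{equation}\label{cond}
\cD_Q\in l^2,\qquad \cD_{Q/Q_j}\in l^{\mu_j+2}\quad\text{for every } j.
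\end{equation}
\end{theorem}

The case $A=1$ is the theorem of Killip and Simon \cite{KS}. For general $A\ge0$ on $\RR$, the criterion in \cite{NPVY} is the convergence of a series of traces. Its terms are made nonnegative by adding a telescoping term, whose existence is proved by duality. As far as we know, explicit conditions were available only for special weights, such as $U_l^2$ \cite{LNS,NPVY} and powers of $4-x^2$ \cite{Ku}. The Appendix shows that the nonlinear terms in \eqref{cond} cannot be dropped.

Now let $\sigma$ be a probability measure on $\TT$ with infinite support. Its Verblunsky coefficients $\alpha_n$ and Schur iterates $f_n$ are related by $f_n=(\alpha_n+\zeta f_{n+1})/(1+\bar\alpha_n\zeta f_{n+1})$, see \cite{Si2}. Integrals over $\TT$ are taken against normalized Lebesgue measure.

\begin{theorem}\label{circle}
Let $P=\prod_{a\in Z}(1-\bar a\zeta)^{\nu_a}$, where $Z\subset\TT$ is finite and the $\nu_a$ are positive integers, and let $L=\deg P$. Then $\int_\TT|P|^2\log\sigma'>-\infty$ if and only if $\alpha_n\to0$ and
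\begin{equation}\label{ccond}
\big\{[\zeta^L]Pf_n\big\}\in l^2,\qquad
\Big\{[\zeta^L]\frac{Pf_n}{(1-\bar a\zeta)^{\nu_a}}\Big\}\in l^{2\nu_a+2}\quad\text{for every }a\in Z.
\end{equation}
\end{theorem}

Simon \cite{Si2} conjectured linear conditions for this problem. Lukic \cite{L} disproved them and proposed others. In the form given in \cite{BSZ}, Lukic's conditions are \eqref{ccond} with $f_n$ replaced by its linear part $\sum_k\alpha_{n+k}\zeta^k$. Yan \cite{Y2} has recently shown that they too fail in general. Positive results include the case $\alpha\in l^4$ \cite{GZ} and the case of a single zero (sufficiency in \cite{Y1}, necessity in the preprint \cite{Pi}). Theorem \ref{circle} supplies the corrected statement asked for in \cite{Y2}.

The proof starts from an identity that writes the sum rule in terms of squares. It is a two-variable version of the entropy formula of Bessonov and Denisov \cite{BD}. We combine it with a nonlinear Gagliardo--Nirenberg inequality; the linear inequality was applied to this problem in \cite{BSZ,Y1}. Jacobi matrices enter through a variant of the Szeg\H o mapping that allows eigenvalues outside $[-2,2]$.

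Below, $O$ and $o$ refer to $n\to\infty$. A sum without limits runs over $n_0\le n<N$, where $n_0$ is large and fixed. Constants do not depend on $n$ or $N$. Shifting the index in a sum with bounded terms changes it by $O(1)$, and we do so freely.

\section{A sum rule with squares}

In this section and the next, $Z,\nu_a,P,L$ are as in Theorem \ref{circle}, and
$$
t_a=1-\bar a\zeta,\qquad W(\zeta)=P(\zeta)\overline{P(1/\bar\zeta)},\qquad \phi_k(F)=[\zeta^k]PF .
$$
We use three kinds of steps acting on power series $f$. Each comes from a matrix acting on columns $\Phi=(\Phi_1,\Phi_2)$ with $f=\Phi_1/\Phi_2$.
\begin{itemize}
\item[$\sR$:] $f\mapsto\zeta f$. The matrix is ${\rm diag}(\zeta,1)$.
\item[$\sV$:] $f\mapsto(f+\alpha)/(1+\bar\alpha f)$, with a constant $|\alpha|<1$. The matrix is $(1-|\alpha|^2)^{-1/2}\left(\begin{smallmatrix}1&\alpha\\ \bar\alpha&1\end{smallmatrix}\right)$.
\item[$\sD_a$:] for $a=\pm1$ and $\eps\in\RR$, add $\eps h_a$ to $(1-af)/(1+af)$, where $h_a=(1+a\zeta)/(1-a\zeta)$. The matrix has determinant one and fixes $\Phi_2+a\Phi_1$.
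\end{itemize}

\begin{definition}
A \emph{chain} is a sequence of power series $f_n$, $n\ge n_0$, in which $f_n$ is obtained from $f_{n+1}$ by a block of steps. In the order of application, the blocks are either all of the form $\sR,\sV$ or all of the form
$$
\sR,\ \sV,\ \sR,\ \sV,\ \sV,\ \sD_1,\ \sV,\ \sD_{-1}.
$$
In the second case we require $\pm1\in Z$. The parameters of the steps and each Taylor coefficient of $f_n$ must tend to zero.
\end{definition}

Let $\eps_n^a$ be the parameter of $\sD_a$ in the $n$th block, or zero if there is no such step. Let $T_n$ be the matrix of the block. Define $\lambda_n$ and $S_N$ by
$$
T_n\binom{f_{n+1}}1=\lambda_n\binom{f_n}1,\qquad S_N={\rm Re}\sum[\zeta^0]\,W\log\lambda_n .
$$

\begin{proposition}\label{sos}
For every $k\ge L$, the quantity $2S_N$ differs by $O(1)$ from a sum over the steps of the blocks $n_0\le n<N$. A step $\sV$ contributes nothing. A step $\sR$ with input $f$ contributes
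\begin{equation}\label{Rterm}
\sum_{j\ge1}\frac1j\sum_{i=0}^{j-1}|\phi_k(\zeta^if^j)|^2 .
\end{equation}
A step $\sD_a$ with input $f$ contributes
\begin{equation}\label{Dterm}
\eps\int_0^1\sum_{j\ge0}\big|\phi_k\big(t_a^{-1}(1+g_s)g_s^j\big)\big|^2ds,
\quad\text{where}\quad \frac{1-g_s}{1+g_s}=\frac{1-af}{1+af}+s\eps h_a .
\end{equation}
\end{proposition}

\begin{proof}
Introduce a second variable $\omega$. Write $F^*=\overline{F(\bar\omega)}$ and $[\Phi]=\Phi_2\Phi_2^*-\Phi_1\Phi_1^*$. To a step with matrix $T$ attach the power series
$$
\frac1{1-\zeta\omega}\log\frac{[T\Phi]}{[\Phi]} .
$$
It vanishes for $\sV$. For $\sR$ it is
$$
\frac1{1-\zeta\omega}\log\frac{1-\zeta\omega ff^*}{1-ff^*}=\sum_{j\ge1}\frac1j\sum_{i=0}^{j-1}(\zeta^if^j)(\zeta^if^j)^* .
$$
For $\sD_a$ put $y_s=(1-g_s)/(1+g_s)$. Then $[T\Phi]/[\Phi]=(y_1+y_1^*)/(y_0+y_0^*)$ and $h_a+h_a^*=2(1-\zeta\omega)/(t_at_a^*)$. So the series is
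$$
\int_0^1\frac{2\eps\,ds}{t_at_a^*(y_s+y_s^*)}=\eps\int_0^1\frac{(1+g_s)(1+g_s^*)}{t_at_a^*(1-g_sg_s^*)}\,ds .
$$
Over the $n$th block these series add up to
$$
\frac{\log\lambda_n+\log\lambda_n^*+\log(1-f_nf_n^*)-\log(1-f_{n+1}f_{n+1}^*)}{1-\zeta\omega}.
$$
Sum over $n$ and apply the functional $G\mapsto[\zeta^k\omega^k]PP^*G$. It sends $FF^*$ to $|\phi_k(F)|^2$. Since $k\ge L$, it sends $F(\zeta)/(1-\zeta\omega)$ to $\sum_{i\le k}\overline{[\zeta^i]P}\,[\zeta^i]PF=[\zeta^0]WF$. The telescoping terms leave a bounded remainder.
\end{proof}

\section{Lemma on interpolation and its consequences}

\subsection{A family of norms}
Every power series has a unique expansion
$$
F=c_\infty(F)+\sum_{a\in Z}\sum_{i=1}^{\nu_a}c_{a,i}(F)\,t_a^{-i}+\sum_{k>L}\phi_k(F)\frac{\zeta^k}{P}.
$$
We call the first two terms the rational part of $F$. Its constant Laurent coefficient at $a$ is denoted by $c_{a,0}(F)$. The functionals $c_\infty$ and $c_{a,i}$ depend only on the Taylor coefficients up to order $L$, and $|c_\infty(F)|=|\phi_L(F)|$.

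For $0<\delta\le1$ and $k\ge L$, put $r_a=\delta^{1/(\nu_a+1)}$ and
$$
\|F\|_k=|c_\infty(F)|+\sum_{a}\sum_{i=1}^{\nu_a}\frac{|c_{a,i}(F)|}{r_a^i}+\frac1\delta\sum_{L<i\le k}|\phi_i(F)| .
$$
This is a norm on series modulo $\zeta^{k+1}$, and we call $k$ its order. It dominates the Taylor coefficients up to order $k$, up to a constant. It is $O(1)$ if these coefficients are $O(\delta)$.

\begin{lemma}\label{norm}
With constants independent of $\delta$:
\begin{itemize}
\item[(a)] $\|FG\|_k\le C\|F\|_k\|G\|_k$;
\item[(b)] if $F(0)=0$, then $\|F/\zeta\|_k+\delta^{-1}|c_\infty(F/\zeta)|\le C\|F\|_{k+1}$;
\item[(c)] $\|\zeta F\|_{k+1}\le C(\|F\|_k+\delta^{-1}|c_\infty(F)|)$.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to test (a) on the basis $1$, $r_a^it_a^{-i}$, $\delta\zeta^i/P$. A product with a factor of the last kind has coefficients $O(\delta)$. A product of two elements with the same pole is a basis element or has coefficients $O(\delta)$. For different poles use partial fractions.

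For (b), write $F=F-F(0)$ and use $(t_a^{-i}-1)/\zeta=\bar a(t_a^{-1}+\dots+t_a^{-i})$ and $\phi_L(F/\zeta)=\phi_{L+1}(F)$. For (c), use $\zeta t_a^{-i}=a(t_a^{-i}-t_a^{1-i})$.
\end{proof}

By (a), series of small norm can be substituted into convergent power series. Suppose that $F_n$ has bounded norm for $\delta=\delta_n\to0$ and that its Taylor coefficients tend to zero. Then $c_\infty(F_n)\to0$. Hence, after multiplying $\delta_n$ by a large constant, the norm is as small as we wish for large $n$. We make this adjustment finitely many times without comment.

Fix $K=L+|Z|+8$.

\begin{definition}
A positive sequence $\delta_n\to0$ is \emph{admissible} for a chain if, with $\delta=\delta_n$, we have $\|f_n\|_K=O(1)$ and $\eps_n^a=O(r_a^2)$ for $a\in Z$.
\end{definition}

In that case $\|\eps_n^ah_a\|_K=O(r_a)$. Starting from $f_n$, undo the steps of the $n$th block and use Lemma \ref{norm} with $\delta=\delta_n$. This gives two facts.
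\begin{itemize}
\item All series in the block, including $f_{n+1}$, have small norm of order $K-2$. Those after the last $\sR$ have small norm of order $K$.
\item The input $f$ of each step $\sR$ satisfies $c_\infty(f)=O(\delta)$, and $\zeta f$ has small norm of order $K-2$.
\end{itemize}

\subsection{Principal parts}
Fix $a\in Z$, and write $\nu=\nu_a$ and $r=r_a$. Define
$$
\pi F=\sum_{i=0}^\nu c_{a,i}(F)r^{-i}X^i\in\CC[X]/(X^{\nu+1}).
$$
Write $g\equiv h$ if the coefficient of $X^i$ in $g-h$ is $o(r)$ for $i<\nu$ and $O(r)$ for $i=\nu$. This relation survives multiplication by bounded elements.

\begin{lemma}\label{symb}
Let $\delta=\delta_n\to0$, and let $F,G$ have bounded norms. Then $\pi(FG)\equiv\pi F\cdot\pi G$. If also $c_\infty(F)=O(\delta)$, then
$$
\pi(\zeta F)\equiv a\Big(\pi F-r\,\frac{\pi F-c_{a,0}(F)}X\Big).
$$
\end{lemma}

\begin{proof}
A series with coefficients $O(\delta)=O(r^{\nu+1})$ has $\pi\equiv0$. Test the first claim on the basis used above. The only remaining error comes from $r^it_a^{-i}\cdot r_b^kt_b^{-k}$ with $b\ne a$. There it arises from replacing $t_b^{-k}$ by its value at $a$, and it is $O(rr_b)$. The second claim follows on the same basis from $\zeta=a(1-t_a)$.
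\end{proof}

The error in the first claim is bounded by $\|F\|\|G\|$ times a fixed error of the same type. So, modulo $\equiv$, the map $\pi$ commutes with the substitution of series of small norm into power series.

For an admissible sequence put
$$
E=\sum\delta_n^2,\qquad\Gamma_{a,i}=\sum|c_{a,i}(f_n)|^{(2\nu_a+2)/i},\qquad\cE_a=\sum|\eps_n^a|^{\nu_a+1}.
$$
Note that $\sum o(\delta_n^2)\le\eta E+C_\eta$ for every $\eta>0$.

\begin{lemma}\label{GN}
For every $\eta>0$ and $1\le i\le\nu_a$,
$$
\Gamma_{a,i}\le\eta E+C_\eta(1+\Gamma_{a,1}+\cE_a).
$$
\end{lemma}

\begin{proof}
For a series $f$ in the $n$th block let $g=\pi f$ and $g_0=c_{a,0}(f)$, so that $g_0=o(1)$. Put
$$
\hat g=\frac{g-g_0}{1-\bar g_0g}=\sum_{i=1}^\nu\gamma_ir^{-i}X^i .
$$
The numbers $\gamma_i=O(r^i)$ depend on $f$ but not on $r$. We have $|\gamma_1|\asymp|c_{a,1}(f)|$ and $\max_i|\gamma_i|^{1/i}\asymp\max_{i\ge1}|c_{a,i}(f)|^{1/i}$. It is therefore enough to prove the inequality for the $\gamma_i$.

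We follow $\hat g$ through the block, modulo $\equiv$. A step $\sV$ applies an automorphism of the disc to $g$, so it multiplies $\hat g$ by a unimodular number. So does $\sD_b$ for $b\ne a$, since $\pi h_b=h_b(a)$ is an imaginary constant. A step $\sD_a$ changes $\hat g$ by $O(|\eps_n^a|/r)$. For $\sR$ use Lemma \ref{symb} together with the expansion
$$
\widehat{g+rh}=\hat g+r\big(h-h(0)+\overline{h(0)}\,\hat g^2\big)+o(r),
$$
valid for bounded $h$, and take $h=-(g-g_0)/X$. Thus $\sR$ replaces $\gamma_i$, $i<\nu$, by
$$
a(\gamma_i-\gamma_{i+1})+O(|\gamma_1|r^i)+o(r^{i+1}),
$$
and it replaces $\gamma_\nu$ by $a\gamma_\nu+O(r^{\nu+1})$.

Let $\varkappa\in\{1,2\}$ be the number of steps $\sR$ in a block. From now on $\gamma_i$ refers to $f_{n+1}$ and $\tilde\gamma_i$ to $f_n$. We have found a unimodular $\tau_n$ such that, for $1\le i<\nu$,
\begin{align*}
\tilde\gamma_i&=\tau_n(\gamma_i-\varkappa\gamma_{i+1})+O\big((|\gamma_1|+|\eps_n^a|^{1/2})r^i\big)+o(r^{i+1}),\\
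\tilde\gamma_{i+1}&=\tau_n\gamma_{i+1}+O(r^{i+2}).
\end{align*}
Put $\rho=2\nu+2$ and $s=\rho/(i+1)>2$. Consider $\Psi_{n+1}=|\gamma_{i+1}|^{s-2}{\rm Re}(\bar\gamma_i\gamma_{i+1})$. The map $w\mapsto|w|^{s-2}w$ has derivative $O(|w|^{s-2})$, so
$$
\Psi_{n+1}-\Psi_n=\varkappa|\gamma_{i+1}|^s+O\big(|\gamma_i|r^{\rho-i}+(|\gamma_1|+|\eps_n^a|^{1/2})r^{\rho-1}\big)+o(r^\rho).
$$
Here $r^\rho=\delta_n^2$ and $\Psi_n$ is bounded. Summing and using Young's inequality, we get
$$
\sum|\gamma_{i+1}|^{\rho/(i+1)}\le\eta E+C_\eta\Big(1+\sum|\gamma_i|^{\rho/i}+\sum|\gamma_1|^\rho+\cE_a\Big).
$$
Since $\eta$ is arbitrary, induction on $i$ finishes the proof.
\end{proof}

\subsection{Consequences}
For $k>L$ we have $|\phi_k(F)|\le\delta\|F\|_k$, and $\|t_a^{-1}\|_k=1/r_a$. So for admissible $\delta_n$ and $L<k\le K$, the modulus of \eqref{Dterm} is at most
\begin{equation}\label{Dbound}
C|\eps_n^a|\,r_a^{-2}\delta_n^2\le\eta\delta_n^2+C_\eta|\eps_n^a|^{\nu_a+1}.
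\end{equation}

\begin{corollary}\label{upper}
If a chain has an admissible sequence in $l^2$, then $S_N$ is bounded.
\end{corollary}

\begin{proof}
Take $k=L+1$ in Proposition \ref{sos}. Since $\zeta^if^j=(\zeta f)^if^{j-i}$, the sum \eqref{Rterm} is $O(\delta_n^2)$. By \eqref{Dbound}, so is \eqref{Dterm}.
\end{proof}

\begin{corollary}\label{lower}
If $\sup_NS_N<\infty$ and $\eps^a\in l^{\nu_a+1}$ for all $a\in Z$, then the chain has an admissible sequence in $l^2$.
\end{corollary}

\begin{proof}
The sequence
$$
\delta_n=2^{-n}+\sum_{L<k\le K}|\phi_k(f_n)|+\sum_{a}\sum_{i=1}^{\nu_a}|c_{a,i}(f_n)|^{(\nu_a+1)/i}+\sum_a|\eps_n^a|^{(\nu_a+1)/2}
$$
is admissible. Put $\Sigma_n=\sum_{L<k\le K}\sum_{j=1}^{L+1}|\phi_k(f_n^j)|$. Every $f_{n+1}$ is the input of a step $\sR$. Hence Proposition \ref{sos} and \eqref{Dbound} give
\begin{equation}\label{Sig}
\sum\Sigma_n^2\le\eta E+C_\eta\qquad\text{for every }\eta>0 .
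\end{equation}
We claim that
\begin{equation}\label{top}
|c_{a,1}(f_n)|^{\nu+1}\le C\Sigma_n+o(\delta_n),\qquad\nu=\nu_a .
\end{equation}

Let $R=\prod_{b\ne a}t_b$ and $g=f_n-c_{a,0}(f_n)$, and let $g_1$ be the rational part of $g$. By the binomial formula, $[\zeta^K]RPg^{\nu+1}=O(\Sigma_n)$. The coefficients of $g$ and $g_1$ are $o(1)$ and differ by $O(\delta_n)$. So replacing $g$ by $g_1$ costs $o(\delta_n)$.

Since $K>\deg RP$, the number $[\zeta^K]RPg_1^{\nu+1}$ is minus the sum of the residues of $\zeta^{-K-1}RPg_1^{\nu+1}$ at the points of $Z$. The coefficient of $t_b^{-i}$ in the Laurent expansion of $g_1^{\nu+1}$ at $b$ is $O(r_b^i)$. At $b\ne a$ only $i\ge\nu_b+2$ matters, and the residue is $o(\delta_n)$. At $a$ only $i\ge\nu+1$ matters, and the terms with $i\ge\nu+2$ are $o(\delta_n)$. Finally, $g_1$ has no constant term at $a$, so the coefficient of $t_a^{-\nu-1}$ is $c_{a,1}(f_n)^{\nu+1}+O(r_a^{\nu+2})$. This proves \eqref{top}.

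By \eqref{Sig} and \eqref{top}, $\Gamma_{a,1}\le\eta E+C_\eta$ for every $\eta$. Lemma \ref{GN} extends this to all $\Gamma_{a,i}$. The definition of $\delta_n$ now gives $E\le\frac12E+C$, uniformly in $N$.
\end{proof}

\section{Jacobi matrices as chains}

In this section $p_n\to1$ and $q_n\to0$. We take $P=(1-\zeta^2)Q$. Thus $L=d+2$, $\nu_{\pm1}=\mu_\pm+1$, and $\nu_a=\mu_j/2$ at a nonreal root $a$ of $Q_j$.

Given real sequences $\beta_n^\pm\to1$, put $\theta_n=(\beta_n^++\beta_n^-)/2$ and define $v_n^\pm$ and $f_n$ by
\begin{equation}\label{gauge}
2\mp q_n+v_n^\pm=\beta_{n+1}^\pm+\frac{p_n^2}{\beta_n^\pm},\qquad
\frac{\beta_n^+-M_n}{\beta_n^-+M_n}=\frac{1-\zeta}{1+\zeta}\cdot\frac{1-f_n}{1+f_n}.
\end{equation}
The second relation is equivalent to
\begin{equation}\label{Mw}
M_n=\frac{\beta_n^+-\beta_n^-}2+\theta_n\big(\zeta+(1-\zeta^2)w_n\big),\qquad w_n=\frac{f_n}{1+\zeta f_n}.
\end{equation}

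\begin{lemma}\label{chain}
The series $f_n$ form a chain with $|\eps_n^{\pm1}|\asymp|v_n^\pm|$, and
\begin{equation}\label{SN}
S_N=-\sum_{n=0}^{N-1}[\zeta^0]\,W\log(p_{n+1}m_n/\zeta)+O(1).
\end{equation}
\end{lemma}

\begin{proof}
Put $f=f_{n+1}$, $\alpha=1-\theta_{n+1}$, $\kappa^\pm=2\mp q_n-\beta_{n+1}^\pm$ and $\hat\beta^\pm=p_n^2/\kappa^\pm$. The steps $\sR,\sV,\sR$ take $f$ to $g=\zeta(\zeta f+\alpha)/(1+\alpha\zeta f)$. By \eqref{Mw},
$$
z-q_n-M_{n+1}\mp\kappa^\pm
=z\mp2\pm\theta_{n+1}\frac{(1\mp\zeta)(1\mp f)}{1+\zeta f}
=\frac{(1\mp\zeta)(1\mp g)(1+\alpha\zeta f)}{\zeta(1+\zeta f)} .
$$
Hence \eqref{ric} gives
$$
\frac{\hat\beta^+-M_n}{\hat\beta^-+M_n}=\frac{1-\zeta}{1+\zeta}\,y,\qquad y=\frac{\kappa^-}{\kappa^+}\cdot\frac{1-g}{1+g}.
$$
Multiplying $(1-g)/(1+g)$ by a positive constant is a step $\sV$.

Now replace $\hat\beta^+$ by $\beta_n^+$ on the left. Then $y$ becomes $(1+\eps)y+\eps h_1$, where $\eps=(\beta_n^+-\hat\beta^+)/(\hat\beta^++\hat\beta^-)$. These are steps $\sV,\sD_1$. Replacing next $\hat\beta^-$ by $\beta_n^-$ acts in the same way on $1/y$ and gives $\sV,\sD_{-1}$. Also $|\beta_n^\pm-\hat\beta^\pm|\asymp|v_n^\pm|$. This proves the first claim. We record that the four steps $\sV$ multiply $(1-f)/(1+f)$ by
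\begin{equation}\label{mult}
\frac{2\theta_{n+1}}{\kappa^++\kappa^-},\qquad\frac{\kappa^-}{\kappa^+},\qquad
\frac{\beta_n^++\hat\beta^-}{\hat\beta^++\hat\beta^-},\qquad\frac{\beta_n^++\hat\beta^-}{2\theta_n}.
\end{equation}

All these are identities between M\"obius maps, so we may differentiate them in $f_{n+1}$. We have
$$
\frac{df_n}{df_{n+1}}=\frac{\det T_n}{\lambda_n^2}=\frac{\zeta^2}{\lambda_n^2},\qquad
\frac{dM_n}{dM_{n+1}}=p_n^2m_n^2,\qquad
\frac{dM_n}{df_n}=\frac{\theta_n(1-\zeta^2)}{(1+\zeta f_n)^2}.
$$
Therefore
$$
\lambda_n^2=\frac{\zeta^2}{p_n^2m_n^2}\cdot\frac{\theta_n(1+\zeta f_{n+1})^2}{\theta_{n+1}(1+\zeta f_n)^2},
$$
and \eqref{SN} follows by telescoping.
\end{proof}

\begin{lemma}\label{spec}
Assume \eqref{EV}. Then \eqref{SZ} holds if and only if $\sup_NS_N<\infty$.
\end{lemma}

\begin{proof}
We use Simon's factorization \cite{Si1}. When the essential spectrum is $[-2,2]$, it states that $\log|m_n|\in L^1(\TT)$ and
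$$
m_n(\zeta)/\zeta=\mathcal B_n(\zeta)\exp\int_\TT\frac{t+\zeta}{t-\zeta}\log|m_n(t)| .
$$
Here $\mathcal B_n$ is the convergent alternating product of Blaschke factors over the zeros and poles of $m_n/\zeta$. These correspond to the eigenvalues of $J^{(n+1)}$ and $J^{(n)}$ outside $[-2,2]$.

For the Blaschke factor $b$ with zero $\zeta_0$, differentiation in $\zeta_0$ shows that
$$
B(x):=[\zeta^0]W\log b=\int_{\pm1}^{\zeta_0}W(s)\frac{ds}s=O\big((|x|-2)^{\mu_\pm+3/2}\big),
$$
where $x=\zeta_0+1/\zeta_0$ and $\pm$ is the sign of $x$. Let $\sigma_n$ be the spectral measure of $J^{(n)}$. If $\sigma'>0$ a.e.\ on $[-2,2]$, then $|p_{n+1}m_n|^2=\sigma_n'/\sigma_{n+1}'$ a.e.\ on $\TT$. In that case the main term in \eqref{SN} equals
\begin{equation}\label{step}
\frac12\int_\TT W\log\frac{\sigma_N'}{\sigma'}+\sum_kB(x_k(J))-\sum_kB(x_k(J^{(N)})).
\end{equation}

The matrix $J^{(N)}$ is a compression of $J$. The matrix $J(N)$ is a rank two perturbation of the direct sum of a compression of $J$ and $J_0$. By the min-max principle, the sums \eqref{EV} for both are bounded uniformly in $N$. Also $\int_\TT W\log_+\sigma_N'\le C$, since $\sigma_N$ is a probability measure. So \eqref{SZ} implies $\sup S_N<\infty$.

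Conversely, each term in \eqref{SN} depends on boundedly many coefficients. Replacing $J$ by $J(N)$ therefore changes the sum by $O(1)$. Formula \eqref{step} for $J(N)$ then bounds the integral \eqref{SZ} for $J(N)$ from below, uniformly in $N$. The spectral measures of $J(N)$ converge weakly to $\sigma$, and this integral is upper semicontinuous under weak convergence; see \cite[Section 5]{KS} or \cite[Section 2]{NPVY}. This gives \eqref{SZ}.
\end{proof}

The next two lemmas connect the eigenvalues with $v_n^+$. Changing $q_n$ to $-q_n$ gives their counterparts at $-2$. The use of intervals adapted to the eigenvalues is in the spirit of Damanik and Remling \cite{DR}.

\begin{lemma}\label{ims}
Let $\rho\ge2$ and $\sum_{x_k>2}(x_k-2)^{\rho-1/2}<\infty$. Then one can choose $\beta_n^+\to1$ so that $v^+\in l^\rho$.
\end{lemma}

\begin{proof}
Call a finite interval $I\subset\ZZ_+$ bad if $\langle(J-2)\psi,\psi\rangle>|I|^{-2}\|\psi\|^2$ for some $\psi$ supported in $I$. Let $\ell(n)$ be the minimum of $n+1$ and of $|I|+{\rm dist}(n,I)$ over all bad $I$. This function is $1$-Lipschitz and at least $1$.

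Among the bad intervals with $2^i\le|I|<2^{i+1}$, choose a maximal family with mutual distances at least $2$. By min-max it has at most $\mathcal N_i=\#\{k:x_k-2>4^{-i-1}\}$ members. Every bad interval of this size lies within distance $1$ of a member. Hence
$$
\sum_{n\ge0}\ell(n)^{-2\rho}\le C+C\sum_{i\ge0}2^{i(1-2\rho)}\mathcal N_i\le C+C\sum_{x_k>2}(x_k-2)^{\rho-1/2}<\infty .
$$

Put $k_0=0$, $k_{i+1}=k_i+\lceil\ell(k_i)/10\rceil$, and $I_i=(k_{i-1},k_{i+1})\cap\ZZ_+$ with $k_{-1}=-1$. On $I_i$ we have $\ell\asymp\ell(k_i)\asymp|I_i|$. If $\ell(k_i)\ge10$, then $|I_i|<\ell(k_i)$, so $I_i$ is not bad. If $\ell(k_i)<10$, we use the boundedness of $J$. In both cases $J-2\le C\ell^{-2}$ on vectors supported in $I_i$.

Choose real $\chi_i$ supported in $I_i$ with $\sum_i\chi_i^2=1$ and $|\chi_i(n+1)-\chi_i(n)|\le C/\ell(n)$. The localization formula
\begin{multline*}
\langle J\psi,\psi\rangle=\sum_i\langle J\chi_i\psi,\chi_i\psi\rangle\\
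+\sum_{n,i}p_{n+1}(\chi_i(n+1)-\chi_i(n))^2\,{\rm Re}(\psi_n\bar\psi_{n+1})
\end{multline*}
shows that $2+v-J$ is positive definite for $v=C\ell^{-2}\in l^\rho$, if $C$ is large.

The ratios $\beta_n^+>0$ of consecutive leading principal minors of $2+v-J$ satisfy the first relation in \eqref{gauge} with $v^+=v$. By that relation they are bounded above and away from zero. Their upper and lower limits both solve $\beta=2-1/\beta$, so $\beta_n^+\to1$.
\end{proof}

\begin{lemma}\label{LT}
If the chain \eqref{gauge} has an admissible sequence in $l^2$, then $\sum_{x_k>2}(x_k-2)^{\mu_++3/2}<\infty$.
\end{lemma}

\begin{proof}
Take $a=1$ and $r_n=\delta_n^{1/(\mu_++2)}$. Follow $Y=(1-c_{1,0}(f))/(1+c_{1,0}(f))$ through the $n$th block by Lemma \ref{symb}. The steps $\sR$ and $\sD_{\pm1}$ change it by $O(r_n)$; here we use $h_{-1}(1)=0$. Up to the same error, the steps $\sV$ multiply it by the numbers \eqref{mult}. Since $\hat\beta^+=\beta_n^++O(r_n^2)$, the product of these numbers is
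$$
\frac{\theta_{n+1}}{\theta_n}\Big(\frac{\beta_n^+}{p_n}\Big)^2(1+O(r_n^2)).
$$
Let $Y_n$ correspond to $f_n$, and put $\vartheta_n=(\theta_nY_n)^{1/2}$. Then $\vartheta_n\to1$ and
$$
p_n/\beta_n^+=(\vartheta_{n+1}/\vartheta_n)(1+O(r_n)).
$$
For $\psi$ supported in $n\ge n_0$, put $\tilde\psi_n=\vartheta_{n+1}\psi_n$. By \eqref{gauge},
\begin{align*}
\langle(2-J)\psi,\psi\rangle&=\sum_{n\ge n_0}\Big(\beta_n^+\Big|\psi_{n-1}-\frac{p_n}{\beta_n^+}\psi_n\Big|^2-v_n^+|\psi_n|^2\Big)\\
&\ge c\sum_{n\ge n_0}\big(|\tilde\psi_n-\tilde\psi_{n-1}|^2-Cr_n^2|\tilde\psi_n|^2\big).
\end{align*}
The discrete Lieb--Thirring inequality \cite{HS} says that, for $V\ge0$ and $\gamma\ge1/2$, the negative eigenvalues $E_k$ of $2-J_0-V$ satisfy $\sum_k|E_k|^\gamma\le C\sum_nV_n^{\gamma+1/2}$. Take $V_n=Cr_n^2$ and $\gamma=\mu_++3/2$, so that $V_n^{\gamma+1/2}$ is a constant multiple of $\delta_n^2$. The min-max principle completes the proof, since the restriction on $\psi$ has finite codimension.
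\end{proof}

\section{Proof of the Main Theorem}

\subsection{Norms for $u_n$}
Let $c_\infty'$ and $c_{a,i}'$ be the coefficients of the expansion in Section 3 formed with $Q$ in place of $P$. Put $s_a=2$ for $a=\pm1$ and $s_a=1$ otherwise. Keeping the same $r_a$, define
$$
\|F\|_k'=|c_\infty'(F)|+\sum_a\sum_{i\ge1}\frac{|c_{a,i}'(F)|}{r_a^{i+s_a-1}}+\frac1\delta\sum_{d<i\le k}|[\zeta^i]QF| .
$$
Lemma \ref{norm} holds for these norms, with $d$ in place of $L$ and the same proof. For a root $a$ of $Q_j$ we have
\begin{equation}\label{expo}
r_a^{s_a(\mu_j+2)}=\delta^2 .
\end{equation}

Suppose that $\|u_n\|_{d+2}'=O(1)$ with $\delta\to0$. For $k=d+1,d+2$,
$$
[\zeta^k]\frac Q{Q_j}u_n=\sum_{Q_j(a)=0}\Big(\frac Q{Q_j}(a)\,\bar a^kc_{a,1}'(u_n)+o(r_a^{s_a})\Big).
$$
The sum has one term, or two terms with distinct conjugate points $a$. Hence
\begin{equation}\label{Dc}
\cD_Q(n)=O(\delta),\quad\cD_{Q/Q_j}(n)=O(r_a^{s_a}),\quad
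|c_{a,1}'(u_n)|\le C|\cD_{Q/Q_j}(n)|+o(r_a^{s_a}).
\end{equation}
We will use \eqref{ric} in the form
\begin{equation}\label{GH}
(1+H_n)(1-G_n)=p_n^2,\qquad H_n=u_n/\zeta,\quad G_n=\zeta(q_n+u_{n+1}).
\end{equation}

\subsection{Necessity}
Let $J$ have essential spectrum $[-2,2]$ and $\Lambda_A(J)<\infty$. Then $\sigma'>0$ a.e.\ on $[-2,2]$, so the Denisov--Rakhmanov theorem \cite{D} gives $p_n\to1$, $q_n\to0$. Choose $\beta_n^\pm$ by Lemma \ref{ims} with $\rho=\mu_\pm+2=\nu_{\pm1}+1$. By Lemmas \ref{chain} and \ref{spec} and Corollary \ref{lower}, the chain has an admissible sequence $\delta_n$ in $l^2$.

Take $\delta=\delta_{n-1}$. Then $\zeta f_n$ has small norm, and so does $\zeta w_n$. By Lemma \ref{norm}(b), $\|w_n\|_{K-3}=O(1)$ and $c_\infty(w_n)=O(\delta)$. Multiplication by $1-\zeta^2$ lowers the order of the poles at $\pm1$ by one and creates at most a simple pole at infinity. So \eqref{Mw} gives
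$$
u_n=\ell_n\zeta+\tilde u_n,\qquad\ell_n\to0,\qquad\|\tilde u_n\|_{K-3}'=O(1).
$$
Therefore $H_n$ has bounded primed norm of order $K-4$, and by \eqref{GH} so does $G_n$. It follows that $\|u_{n+1}\|_{K-5}'=O(1)$. Now \eqref{expo} and \eqref{Dc} yield \eqref{cond}.

\subsection{Sufficiency}
Assume $p_n\to1$, $q_n\to0$ and \eqref{cond}. The essential spectrum is $[-2,2]$ by Weyl's theorem. Put
$$
\delta_n^0=2^{-n}+|\cD_Q(n)|+\sum_a\sum_{i\ge1}|c_{a,i}'(u_n)|^{(\nu_a+1)/(i+s_a-1)},\qquad
\delta_n=\max_{0\le i\le K}\delta_{n+i}^0 .
$$
Then $\delta_n\to0$, and $\|u_n\|_{d+2}'=O(1)$ for any $\delta\ge\delta_n^0$. We will choose $\beta_n^\pm$ so that $\delta_n$ is admissible, and then show that it lies in $l^2$.

\emph{Step 1: higher orders.} Suppose that $u_n$ and $u_{n+1}$ have bounded primed norms of order $k\ge d+2$. By Lemma \ref{norm}(b) and \eqref{GH}, $H_n$ and $G_n$ have bounded primed norms of order $d+1$, and
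\begin{equation}\label{inf}
c_\infty'(H_n)=O(\delta),\qquad c_\infty'(q_n+u_{n+1})=O(\delta).
\end{equation}
By Lemma \ref{norm}(c) and \eqref{GH}, the norms $\|G_n\|_{k+1}'$, $\|H_n\|_{k+1}'$ and $\|u_n\|_{k+2}'$ are then bounded in turn. By induction, $\|u_n\|_K'$ and $\|u_{n+1}\|_K'$ are bounded for $\delta=\delta_n$. We use this $\delta$ from now on.

\emph{Step 2: the chain.} Put $\beta_n^\pm=1\pm c_{\pm1,0}'(u_n)$. Then \eqref{Mw} becomes
$$
w_n=\frac1{2\theta_n}\Big(\frac{u_n-c_{1,0}'(u_n)}{1-\zeta}+\frac{u_n-c_{-1,0}'(u_n)}{1+\zeta}\Big).
$$
Inserting the expansion of $u_n$, we see that $\|w_n\|_K=O(1)$ and $c_\infty(w_n)=O(\delta)$, and that
\begin{equation}\label{wu}
\begin{aligned}
&c_{a,i}(w_n)=\frac{c_{a,i}'(u_n)}{1-a^2}+o(r_a^i),&&a\ne\pm1,\\
&c_{a,1}(w_n)=o(r_a),\quad c_{a,i+1}(w_n)=\tfrac12c_{a,i}'(u_n)+o(r_a^{i+1}),&&a=\pm1,
\end{aligned}
\end{equation}
for $i\ge1$. Hence $f_n=w_n/(1-\zeta w_n)$ has $\|f_n\|_K=O(1)$. By Lemma \ref{symb}, $\pi w_n=\pi f_n/(1+a\pi f_n)+o(1)$, and the constant terms are $o(1)$. Thus
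\begin{equation}\label{wf}
c_{a,1}(f_n)=c_{a,1}(w_n)+o(r_a),\qquad
|c_{a,i}(w_n)|\le C\max_{k\ge1}|c_{a,k}(f_n)|^{i/k}+o(r_a^i).
\end{equation}

\emph{Step 3: the parameters $\eps_n^a$.} Take $a=1$; the case $a=-1$ is symmetric. Write $c_i'=c_{1,i}'$ and $r=r_1$, with $c_i'=0$ for $i>\mu_+$. In the primed basis the poles at $1$ carry a factor at most $r^2$. So for series of bounded primed norm, the argument of Lemma \ref{symb} gives
$$
c_0'(FG)=c_0'(F)c_0'(G)+o(r^2)+O(\delta).
$$
If $c_\infty'(F)=O(\delta)$, then $c_i'(\zeta F)=c_i'(F)-c_{i+1}'(F)+O(\delta)$. By \eqref{inf}, therefore,
\begin{align*}
c_0'(1+H_n)&=\beta_n^++c_1'(u_n)+o(r^2)+O(\delta),\\
c_0'(1-G_n)&=2-q_n-\beta_{n+1}^++c_1'(u_{n+1})+O(\delta).
\end{align*}
Apply $c_0'$ to \eqref{GH} and compare with \eqref{gauge}. This gives
\begin{equation}\label{epsb}
|\eps_n^a|\le C\big(|c_{a,1}'(u_n)|+|c_{a,1}'(u_{n+1})|+\delta\big)+o(r_a^2),\qquad a=\pm1 .
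\end{equation}
Since $\delta\le r_a^2$, the sequence $\delta_n$ is admissible. If $a=\pm1$ is a root of $Q$, then even $\delta=o(r_a^2)$.

\emph{Step 4: summation.} By the definition of $\delta_n$, together with \eqref{wu}, \eqref{wf} and $\cD_Q\in l^2$,
$$
E\le C+C\sum_{Q(a)=0}\sum_{i=1}^{\nu_a}\Gamma_{a,i}+\sum o(\delta_n^2).
$$
Let $a$ be a root of $Q_j$. Then \eqref{expo}, \eqref{Dc} and \eqref{wu}--\eqref{epsb} give
$$
\Gamma_{a,1}+\cE_a\le C+C\sum|\cD_{Q/Q_j}(n)|^{\mu_j+2}+\sum o(\delta_n^2)\le\eta E+C_\eta
$$
for every $\eta>0$. Lemma \ref{GN} now yields $E\le\frac12E+C$, uniformly in $N$. So $\{\delta_n\}\in l^2$.

Lemma \ref{LT} bounds the first sum in \eqref{EV}. The hypotheses are invariant under $q_n\mapsto-q_n$, $A(x)\mapsto A(-x)$, so the second sum is finite too. Finally, Corollary \ref{upper} and Lemma \ref{spec} give \eqref{SZ}. Theorem \ref{main} is proved. \qed

\section{Measures on the unit circle}

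\begin{proof}[Proof of Theorem \ref{circle}]
If the integral is finite, then $\sigma'>0$ a.e., and $\alpha_n\to0$ by Rakhmanov's theorem \cite{Si2}. So we may assume $\alpha_n\to0$ throughout. The Schur iterates then form a chain with blocks $\sR,\sV$, and
$$
\lambda_n=(1+\bar\alpha_n\zeta f_{n+1})(1-|\alpha_n|^2)^{-1/2}.
$$
On $\TT$ we have $1-|f_{n+1}|^2=|\lambda_n|^2(1-|f_n|^2)$. So the numbers $I_n=-\int_\TT|P|^2\log(1-|f_n|^2)\in[0,\infty]$ satisfy $I_0=I_N+2S_N+O(1)$. Also $\sigma'=(1-|f_0|^2)/|1-\zeta f_0|^2$, and $\int_\TT|P|^2\log|1-\zeta f_0|$ is bounded by a constant depending only on $P$.

Thus a finite integral implies $\sup S_N<\infty$. For the converse, apply the same identity to the measures with coefficients $\alpha_0,\dots,\alpha_{N-1},0,0,\dots$ and use semicontinuity, as in Lemma \ref{spec}. It remains to show that $\sup S_N<\infty$ is equivalent to \eqref{ccond}.

Whenever $\|f_n\|_L=O(1)$ with $\delta\to0$,
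\begin{equation}\label{cc}
[\zeta^L]\,Pt_a^{-\nu_a}f_n=k_ac_{a,1}(f_n)+O(r_a^2),
\end{equation}
with a constant $k_a\ne0$. If $\sup S_N<\infty$, Corollary \ref{lower} gives an admissible sequence in $l^2$. Then $|\phi_L(f_{n+1})|=|c_\infty(f_{n+1})|=O(\delta_n)$, and this together with \eqref{cc} proves \eqref{ccond}.

Conversely, assume \eqref{ccond} and put
$$
\delta_n^0=2^{-n}+|\phi_L(f_n)|+\sum_a\sum_{i=1}^{\nu_a}|c_{a,i}(f_n)|^{(\nu_a+1)/i},\qquad\delta_n=\max_{0\le i\le K}\delta_{n+i}^0 .
$$
For $\delta\ge\delta_{n+1}^0$, Lemma \ref{norm}(c) shows that a bound on $\|f_{n+1}\|_k$ implies a bound on $\|f_n\|_{k+1}$. Starting from $k=L$, we find that $\delta_n$ is admissible. By \eqref{ccond} and \eqref{cc}, $\Gamma_{a,1}\le C+\sum o(\delta_n^2)$. Lemma \ref{GN} gives $E\le\frac12E+C$, and Corollary \ref{upper} shows that $S_N$ is bounded.
\end{proof}

\section{Appendix: linear conditions}

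Define $dj$ by $dj_{2n}=p_n^2-1$ and $dj_{2n+1}=q_n$. By \eqref{ric}, $u_{n,k}$ equals $dj_{2n+k-1}$ plus terms of degree at least two in $dj$. So the linear part of \eqref{cond} is
\begin{equation}\label{lin}
Q(S_+)dj\in l^2,\qquad(Q/Q_j)(S_+)dj\in l^{\mu_j+2}\quad\text{for every }j .
\end{equation}

\subsection{Zeros of order at most two}
\begin{proposition}
If all $\mu_j\le2$, then \eqref{cond} may be replaced by \eqref{lin} in Theorem \ref{main}.
\end{proposition}

\begin{proof}
The case $d=0$ is clear. Otherwise the polynomials $Q/Q_j$ have no common root, so \eqref{lin} implies $dj\in l^4$. Under \eqref{cond} we showed that $\|u_n\|_K'=O(1)$ with $\{\delta_n\}\in l^2$. Since $u_n(0)=0$, the coefficients $u_{n,1},u_{n,2}$ are $O(\delta_n+\max_ar_a^{s_a})$. By \eqref{expo} we get $dj\in l^4$ again. In both cases the nonlinear terms lie in $l^2$.
\end{proof}

This covers the weights $A=U_l^2$ of \cite{LNS,NPVY}, and it allows the zeros to be placed arbitrarily.

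\subsection{The weight $A=x^4$}
At the end of \cite{NPVY} it is suggested that the first condition in \eqref{lin} should be part of a Jacobi version of Simon's conjecture. For $A=x^4$ that condition is not necessary, and \eqref{lin} as a whole is not sufficient.

Here $Q=(1+\zeta^2)^2$ and $d=4$. For a matrix of period two with $q_n=-q_{n+1}=q$ and $p_n^2=1+cq^2$, equation \eqref{GH} gives
$$
u_n=\frac{q\zeta^2}{1+\zeta^2}+\frac{q^2\zeta}{1-\zeta^2}\Big(c+\frac{\zeta^2}{(1+\zeta^2)^2}\Big)+O(q^3).
$$
Hence $\cD_Q(n)=((4c+1)q^2,0)+O(q^3)$.

Now let $q_n=(-1)^n(n+1)^{-1/5}$ and $p_n^2=1+cq_n^2$, with $c>-1$. Freezing the amplitude causes an error $O(n^{-6/5})$. We have $q_n\in l^6$ and $q_n^2\notin l^2$. By Theorem \ref{main}, $\Lambda_A(J)<\infty$ if and only if $c=-1/4$. On the other hand, $Q(S_+)dj\in l^2$ if and only if $c=0$, and then all of \eqref{lin} holds.

\end{document}
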